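# An elementary proof that finding Eulerian paths has Weihrauch degree lim × C′_ℕ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valenti proved that finding a one-way Eulerian path in a countable graph, directed or undirected, is Weihrauch equivalent to $\lim\times\mathsf C_{\mathbb N}'$. His proof uses the Erdős–Grünwald–Weiszfeld theorem, Nash-Williams's theorem on infinite digraphs, and results on compositional products. We give a short proof that uses none of these and treats directed and undirected graphs together. The only graph theory it needs is Euler's theorem for finite graphs. The same method gives the degrees of the prescribed-start and two-way problems.

## 1. Introduction

Graphs are countable and simple, and are given by the characteristic functions of their vertex and edge sets. A *trail* is a walk with no repeated edge. In a directed graph it must respect directions. An *Eulerian path* is a trail $(v_n)_{n\in\mathbb N}$ that contains every vertex and every edge.

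The problem $\mathsf{EP}$ takes an undirected graph that has an Eulerian path and asks for such a path. The problem $\mathsf{DEP}$ is the same for directed graphs.

**Theorem** (Valenti [V, §3]). $\quad\mathsf{EP}\equiv_{\mathrm W}\mathsf{DEP}\equiv_{\mathrm W}\lim\times\mathsf C_{\mathbb N}'.$

### Previous work

Erdős, Grünwald and Weiszfeld [EGW] characterized the infinite graphs that have Eulerian paths, and Nash-Williams [NW] did so for digraphs. Bean [B] showed that a computable graph with an Eulerian path need not have a computable one, but does if it is locally finite with computable degrees. Gasarch and Hirst [GH] showed that the existence theorem is equivalent to $\mathsf{ACA}_0$. Carrasco-Vargas [C] characterized the finite trails of an undirected graph that extend to Eulerian paths, and extended Bean's positive result to graphs with vertices of infinite degree.

To my knowledge, the proof in [V] is the only previous proof of the Theorem.

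### What is new

The contribution is a simpler proof. The theorems of [EGW] and [NW] construct an Eulerian path from conditions on degrees and cuts. That work is unnecessary here. In the upper bound the input is promised to have an Eulerian path, and it suffices to rearrange that path. In the lower bound we choose the graph so that a path can be written down.

| Step | In [V] | Here |
|---|---|---|
| Possible starting vertices | The characterizations in [EGW], [C], [NW] | Swap consecutive blocks of a path |
| Extendible finite trails | [EGW] and [C] for graphs, then [NW] for digraphs | One application of the finite Euler theorem |
| Combining the oracles | A case distinction by $\mathsf{LPO}'$, closure of $\mathsf C_{\mathbb N}'$ under composition, and a lemma that $\lim * g\equiv_{\mathrm W}\lim\times g$ for $\mathbb N$-valued $g$ | Two independent queries |
| Lower bound | A backbone with two kinds of gadget, checked against [EGW] and [NW] | A doubled walk with optional triangles and an explicit Eulerian path |

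Several ideas come from earlier work.

- The statements of Lemmas 1 and 2 are reformulations of facts in [C], [NW] and [V].
- Building a path by successive finite extensions is classical. The set of "open" vertices used below appears in [V].
- Valenti rearranges a finite segment of a given path in his treatment of two-way directed paths [V, §5].
- The triangle coding is from [GH]. Coding a $\Pi^0_2$ set by vertices of infinite degree is from [V].

## 2. Preliminaries

### Weihrauch reducibility

We write $f\le_{\mathrm W}g$ if, uniformly, each instance $p$ of $f$ computes an instance of $g$, and every solution of that instance computes, together with $p$, a solution of $p$. The product $f\times g$ asks for solutions to one instance of each problem. It is well defined on degrees.

As in [V], we use the standard descriptions of the two factors up to equivalence:

- $\lim$: given a $\Sigma^0_1$ description of a set $X\subseteq\mathbb N$, output its characteristic function. This is the parallelization of $\mathsf{LPO}$ [BGP, Thm. 11.6.7].
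- $\mathsf C_{\mathbb N}'$: given a $\Pi^0_2$ description of a nonempty set $A\subseteq\mathbb N$, output an element of $A$. Equivalently, find a value that occurs infinitely often in a given sequence [BGM, Thm. 9.4].

Here a description is the characteristic function of a relation $Q$ or $R$ with
$$X=\{i:\exists s\,Q(i,s)\},\qquad A=\{n:\forall k\,\exists s\,R(n,k,s)\}.$$

### Trails

All arguments below apply to both directed and undirected graphs. The degree $\deg v$ is the number of edges incident with $v$, regardless of direction. A finite trail may consist of a single vertex. We write $E(\sigma)$ for the edge set of $\sigma$, and $\sigma\rho$ for the concatenation when $\rho$ starts where $\sigma$ ends.

A graph with an Eulerian path has no isolated vertices. In such a graph, a trail that contains every edge therefore contains every vertex.

The *boundary* of a finite edge set $F$ is the formal sum of vertices
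$$\partial F=\sum_{(x,y)\in F}(y-x).$$
Coefficients are integers in the directed case and are taken modulo 2 in the undirected case. The edge set of a trail from $a$ to $b$ has boundary $b-a$. Euler's theorem is the converse, and we recall its textbook proof for completeness.

**Euler's theorem.** *Let $F$ be a finite set of edges, with loops and parallel edges allowed, such that $\partial F=b-a$. Suppose every edge of $F$ is connected to $a$ within $F$, ignoring directions. Then $F$ is the edge set of a trail from $a$ to $b$.*

*Proof.* If $\partial H=d-c$, then a trail in $H$ from $c$ to a vertex $x\ne d$ can be prolonged in $H$. Indeed, the unused edges have boundary $d-x$, so one of them leaves $x$.

Hence $F$ contains a trail from $a$ to $b$. Take a longest one, $\tau$, and put $H=F\setminus E(\tau)$, so that $\partial H=0$. If $H\neq\emptyset$, then by connectivity some edge of $H$ meets a vertex $c$ of $\tau$. Since $\partial H=0$, some edge of $H$ leaves $c$. Prolonging this edge as far as possible in $H$ gives a closed trail at $c$. Inserting it into $\tau$ contradicts maximality. ∎

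## 3. The upper bound

Let $G$ be a graph that has an Eulerian path.

**Lemma 1.** *A vertex $v$ is the start of an Eulerian path if and only if*
$$\text{for all vertices } w \text{ and all } k\in\mathbb N:\qquad \deg w=k\ \Longrightarrow\ (k\text{ is odd}\iff w=v).\tag{1}$$

*Proof.* The initial visit of a path uses one edge at the visited vertex, and every later visit uses two. So (1) is necessary.

Conversely, suppose $v$ satisfies (1). Let $P$ be an Eulerian path, starting at $u$, and assume $u\ne v$. Since $u$ also satisfies (1), a finite degree of $u$ or of $v$ would be both odd and even. So $P$ visits both vertices infinitely often, and we can cut it as
$$P=\alpha_0\beta_0\,\alpha_1\beta_1\,\alpha_2\beta_2\cdots,$$
where each $\alpha_k$ runs from $u$ to $v$ and each $\beta_k$ runs from $v$ to $u$. Then $\beta_0\alpha_0\,\beta_1\alpha_1\,\beta_2\alpha_2\cdots$ is an Eulerian path starting at $v$. ∎

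Call a vertex of a finite trail $\sigma$ *open* if it is incident with an edge of $G$ outside $E(\sigma)$.

**Lemma 2.** *Suppose some Eulerian path starts at $v$, and let $\sigma$ be a finite trail starting at $v$. Then $\sigma$ is an initial segment of an Eulerian path if and only if there is a finite trail $\sigma\rho$ such that every open vertex of $\sigma$ lies on $\rho$.*

*Proof.* If $\sigma T$ is an Eulerian path, then $T$ visits each of the finitely many open vertices of $\sigma$. Take for $\rho$ a long enough initial segment of $T$.

Conversely, let $\rho$ be given, and let $P$ be an Eulerian path starting at $v$. Choose a finite initial segment $\pi$ of $P$ that contains all edges of $\sigma\rho$. Let $\sigma$ end at $w$ and $\pi$ end at $z$, and put $F=E(\pi)\setminus E(\sigma)$. Then
$$\partial F=(z-v)-(w-v)=z-w.$$

Deleting the edges of $\sigma$ cuts $\pi$ into pieces whose edges make up $F$. Each piece that has an edge starts at $v$ or at an end of a deleted edge. So it starts at a vertex of $\sigma$, and its first edge shows that this vertex is open. Thus every such piece starts on $\rho$. Since $\rho$ starts at $w$ and $E(\rho)\subseteq F$, every edge of $F$ is connected to $w$ within $F$.

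By Euler's theorem, $F$ is the edge set of a trail $\tau$ from $w$ to $z$. The trails $\sigma\tau$ and $\pi$ have the same edges and the same endpoints. Replacing $\pi$ by $\sigma\tau$ in $P$ gives an Eulerian path that begins with $\sigma$. ∎

**Proof that $\mathsf{EP},\mathsf{DEP}\le_{\mathrm W}\lim\times\mathsf C_{\mathbb N}'$.** Given $G$, make two independent queries.

- Ask $\mathsf C_{\mathbb N}'$ for a vertex $v$ satisfying (1). The statement "$\deg w=k$" is $\Sigma^0_2$ in $G$, since it says that there are $k$ edges at $w$ and no others. So (1) is $\Pi^0_2$ in $G$. By Lemma 1, some vertex satisfies it.
- Ask $\lim$ for the set of pairs $(\sigma,x)$ such that $x$ is an open vertex of the finite trail $\sigma$. This set is $\Sigma^0_1$ in $G$.

Enumerate the edges as $e_0,e_1,\dots$, and put $\sigma_0=(v)$. Given $\sigma_s$, search for a pair $(\sigma,\rho)$ such that

- $\sigma\rho$ is a finite trail,
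- $\sigma$ extends $\sigma_s$ and contains $e_s$, and
- every open vertex of $\sigma$ lies on $\rho$.

These conditions are decidable from $G$ and the answer of $\lim$. Put $\sigma_{s+1}=\sigma$.

By Lemma 1, $\sigma_0$ extends to an Eulerian path. If $\sigma_s$ does, then Lemma 2 shows both that the search succeeds and that $\sigma_{s+1}$ extends to an Eulerian path. The union of the $\sigma_s$ is a trail containing every edge, so it is an Eulerian path. ∎

## 4. The lower bound

**Proof that $\lim\times\mathsf C_{\mathbb N}'\le_{\mathrm W}\mathsf{EP},\mathsf{DEP}$.** We are given $X=\{i:\exists s\,Q(i,s)\}$ and $A=\{n:\forall k\,\exists s\,R(n,k,s)\}\ne\emptyset$.

First convert $A$ into a sequence in the usual way. Enumerate without repetition the pairs $(n,m)$ with $\forall k<m\ \exists s\,R(n,k,s)$, and list their first coordinates. Every number occurs in the list, and exactly the elements of $A$ occur infinitely often. Since every number occurs, each constant run is finite. Contract each run to one term. This gives a sequence $(a_i)_{i\in\mathbb N}$ with the same two properties and with $a_i\ne a_{i+1}$.

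*The graph.* Take a copy of $\mathbb N$, whose elements we call *hubs*, and new vertices $x_i,y_i$ for each $i$. Join the hubs $a_i$ and $a_{i+1}$ by a forward trail and a backward trail:
$$\varphi_i:\ a_i\to x_i\to a_{i+1},\qquad\qquad \psi_i:\ a_{i+1}\to y_i\to a_i.$$
If $i\in X$, let $s$ be least with $Q(i,s)$, and insert into $\varphi_i$ a triangle
$$x_i\to t_{i,s}\to t'_{i,s}\to x_i$$
on two new vertices. Let $G$ be the union of all these trails. For $\mathsf{EP}$, forget the directions.

In both cases $G$ is simple, the trails are edge-disjoint, and no vertex is isolated. The vertex and edge sets are decidable from the input, because the names of the triangle vertices include $s$.

*$G$ has an Eulerian path.* Fix $n\in A$, and choose $0=i_0<i_1<i_2<\cdots$ with $a_{i_k}=n$ for all $k\ge1$. For $j=i_k$ and $l=i_{k+1}$, put
$$W_k=\psi_{l-1}\psi_{l-2}\cdots\psi_j\ \varphi_j\varphi_{j+1}\cdots\varphi_{l-1}.$$
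This trail goes back from $a_l=n$ to $a_j$ and then forward to $a_l=n$. Each $\varphi_i$ and each $\psi_i$ occurs in exactly one $W_k$. Hence $W_0W_1W_2\cdots$ is an Eulerian path.

Now let $P$ be any Eulerian path of $G$.

*$P$ gives an element of $A$.* The graph $G$ is the edge-disjoint union of the closed trails $\varphi_i\psi_i$, so no vertex has odd degree. By Lemma 1, the first vertex of $P$ has infinite degree. It therefore lies on infinitely many of these closed trails, so it is a hub belonging to $A$.

*$P$ computes $X$.* Given $i$, find an occurrence of $x_i$ in $P$, and look at the terms just before and after it. If $i\notin X$, both are hubs. Conversely, if both are hubs, then this visit uses both edges that join $x_i$ to hubs. A triangle at $x_i$ could then be reached neither before nor after this visit, so there is no triangle and $i\notin X$. ∎

This completes the proof of the Theorem.

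## 5. Prescribed starts and two-way paths

The same method gives the other classifications of path-finding problems in [V]. A *two-way* Eulerian path is one indexed by $\mathbb Z$.

**Proposition** (Valenti [V, §§3, 5]). *For directed and for undirected graphs, each of the following problems is Weihrauch equivalent to $\lim$.*

*(a) Given a graph and a vertex at which some Eulerian path starts, find an Eulerian path starting there.*

*(b) Given a graph that has a two-way Eulerian path, find one.*

*Proof.* For the lower bounds, use the graph of §4 with $A=\mathbb N$ and $n=0$. It has the Eulerian path $W_0W_1W_2\cdots$ starting at the hub $0$, and the two-way Eulerian path $\cdots W_3W_1W_0W_2W_4\cdots$. The decoding of $X$ works unchanged for two-way paths.

The upper bound in (a) is the algorithm of §3 without the query to $\mathsf C_{\mathbb N}'$.

For the upper bound in (b), let $P$ be a two-way Eulerian path of $G$. Lemma 2 takes the following form.

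*Claim. A finite trail $\sigma$ with at least one edge is a segment of a two-way Eulerian path if and only if there is a finite trail $\lambda\sigma\rho$ such that every open vertex of $\sigma$ lies on $\lambda$ or on $\rho$.*

Necessity follows as before. For sufficiency, choose a finite segment $\pi$ of $P$, from $a$ to $z$ say, that contains all edges of $\lambda\sigma\rho$ and whose first edge is not in $\sigma$. Let $f$ be a new edge from the first vertex of $\sigma$ to its last, and put
$$F=(E(\pi)\setminus E(\sigma))\cup\{f\}.$$
Then $\partial F=z-a$. Each nontrivial piece of $\pi$ left after deleting $E(\sigma)$ has an end at an open vertex of $\sigma$, so it meets the trail $\lambda f\rho$, which lies in $F$. Thus $F$ is connected, and it has an edge at $a$.

By Euler's theorem, $F$ is the edge set of a trail from $a$ to $z$. Put this trail in place of $\pi$ in $P$. In the undirected case, reverse the whole path if it crosses $f$ backwards. Replacing $f$ by $\sigma$ proves the claim.

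Now run the search of §3 with this criterion. Start from any single edge, and require each new trail to extend the previous one by at least one edge at each end. Only the query to $\lim$ is needed, and the union of the trails is a two-way Eulerian path. ∎
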